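\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\tH}{\widehat{H}}

\begin{document}

\title{Euler characteristics, cohomology and actions of automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the special automorphism group $\SAut(F_n)$ of a free group, or the group $\SL_n(\Z)$, acts non-trivially by homeomorphisms on a connected manifold $M^r$, where $n\geq r+2$. We show that the Euler characteristic $\chi(M)$ is divisible by a multiple of $6$ which has size $n^{(1+o(1))n}$ for fixed $r$, and whose odd part is best possible. With no assumption on $M$, we also show that the induced action on $H^*(M;\F_3)$ is non-trivial. The first result strengthens a theorem of Ye. The second confirms a conjecture in Zimmer's program for all homologically trivial actions, and its analogue for $\SL_n(\Q)$ for all compact manifolds.
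\end{abstract}

\section{Introduction}

The special linear group $\SL_n(\Z)$ permutes the rays of $\R^n$, and so acts on the sphere $S^{n-1}$ with infinite image. No compact manifold of smaller dimension is expected to carry such an action.

\begin{conjecture}\label{conj}
If $n\geq 3$ and $r\leq n-2$, then every action of $\SL_n(\Z)$ by homeomorphisms on a compact connected $r$-manifold has finite image.
\end{conjecture}

This is a topological case of the Zimmer program (see the survey \cite{survey}). For $C^2$ actions it is a theorem of Brown, Fisher and Hurtado \cite{bfh}. For homeomorphisms it was proved by Witte \cite{wi} when $r=1$, by Weinberger \cite{we} for tori, by Bridson and Vogtmann \cite{bv} for spheres, and by Ye \cite{flat} for flat manifolds. Several of these results hold for the group $\SAut(F_n)$ of automorphisms of the free group $F_n$ which have determinant one on the abelianization. This group maps onto $\SL_n(\Z)$. Our starting point is the following theorem of Ye \cite{ye}: when $n\geq r+2$, the group $\SAut(F_n)$ can act only trivially on a connected manifold $M^r$ if $\chi(M)\not\equiv 0 \bmod 3$, or if $M$ is orientable and $\chi(M)\not\equiv 0\bmod 6$.

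Our first result finds the optimal modulus, up to a power of two. Write $v_p$ for the $p$-adic valuation and $[x]$ for the integer part. Let $\mu(n)$ be Minkowski's number, the least common multiple of the orders of the finite subgroups of $\GL_n(\Q)$. Let $\mu(n,r)$ be the least common multiple of the orders of those which also embed in the orthogonal group $\mathrm{O}(r)$. Put
\begin{align*}
d(n,r)&=\text{the odd part of }\mu(n)/\mu(n,r),\\
e(n,r)&=n-r-1+v_2\Bigl(\frac{[n/2]!}{[r/2]!}\Bigr)
+\max_{i\geq 1}\Bigl(\Bigl[\frac{n-1}{2}\Bigr]-\Bigl[\frac{n-1}{2^i}\Bigr]-(i-1)\Bigl[\frac r2\Bigr]\Bigr).
\end{align*}

\begin{theorem}\label{euler}
Let $2\leq r\leq n-2$.
\begin{enumerate}
\item[(i)] Let $M^r$ be a connected manifold with finitely generated homology. If
\[
\chi(M)\not\equiv 0 \mod 2^{e(n,r)}d(n,r),
\]
then every action of $\SAut(F_n)$ on $M$ by homeomorphisms is trivial.
\item[(ii)] For each odd prime $p$ there is a compact connected orientable manifold $M^r$, closed if $r$ is even, which has a non-trivial smooth action of $\SL_n(\Z)$ and satisfies $v_p(\chi(M))=v_p(d(n,r))$.
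\end{enumerate}
\end{theorem}

Thus $d(n,r)$ is exactly the odd part of the greatest common divisor of the Euler characteristics of the connected $r$-manifolds with a non-trivial action. We have $e(n,r)\geq n-r-1\geq 1$, and an odd prime $p$ divides $d(n,r)$ if and only if $r<2[n/(p-1)]$. So the modulus is always a multiple of $6$, and orientability is not needed. It equals $12$, $18$ and $69120$ for $(n,r)=(4,2)$, $(6,4)$ and $(8,2)$, and it is $n^{(1+o(1))n}$ for fixed $r$ (see Remark \ref{last}).

No condition of this kind applies when $\chi(M)=0$, for example to closed manifolds of odd dimension. Our second result makes no assumption on the manifold, which may be non-compact, non-orientable and of infinite type.

\begin{theorem}\label{homol}
Let $n\geq 3$ and let $M^r$ be a connected manifold with $r\leq n-2$. An action of $\SAut(F_n)$ on $M$ by homeomorphisms is trivial if and only if the induced action on $H^*(M;\F_3)$ is trivial.
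\end{theorem}

In particular, neither $\SAut(F_n)$ nor $\SL_n(\Z)$ acts non-trivially on such a manifold by homeomorphisms homotopic to the identity. The closest earlier results concern special classes of manifolds: homology spheres and acyclic manifolds \cite{bv}, aspherical manifolds, with $\mathrm{Out}(\pi_1M)$ in place of cohomology \cite{asph}, and simply connected $4$-manifolds \cite{four}.

\begin{corollary}\label{cor}
Let $n\geq 3$ and let $M^r$ be a connected manifold with $r\leq n-2$.
\begin{enumerate}
\item[(i)] Suppose that the algebra $H^*(M;\F_3)$ has a homogeneous generating set with fewer than $n$ elements in each degree. Then every action of $\SAut(F_n)$ on $M$ by homeomorphisms is trivial.
\item[(ii)] If $M$ is compact and $\mathbb{K}$ is a field of characteristic zero, then every homomorphism $\SL_n(\mathbb{K})\to\mathrm{Homeo}(M)$ is trivial.
\end{enumerate}
\end{corollary}

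Part (i) confirms Conjecture \ref{conj} for all manifolds whose mod $3$ Betti numbers are less than $n$, and for all products of spheres, projective spaces and lens spaces. Part (ii) with $\mathbb{K}=\Q$ is the analogue of the conjecture for $\SL_n(\Q)$. For this group, Morris and Zimmer \cite{mz} treated smooth volume-preserving actions, and Gonen Cohen \cite{gc} recently studied actions by homeomorphisms, constructing many on $S^{n-1}$.

\begin{remark}
(i) The action on $S^{n-1}$ is homologically trivial. Hence the bound $r\leq n-2$ is sharp in Theorem \ref{homol} and in both parts of Corollary \ref{cor}.

(ii) We do not determine the optimal power of two in Theorem \ref{euler}. For fixed $r$, its exponent lies between $2n-O(\log n)$ and $5n/2$ (Remark \ref{last}).

(iii) We do not prove Conjecture \ref{conj} in general. Suppose that $\SL_n(\Z)$ acts on $M^r$ with finite image and torsion-free kernel $\Gamma$. Any action of $\Gamma$ on the disc $D^r$ which fixes the boundary pointwise can be inserted along a free orbit of discs in $M$. So the conjecture includes a problem about torsion-free groups, while our proofs depend on torsion.
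\end{remark}

The proof of Theorem \ref{euler} combines the orbit count of \cite{ye}, whose prototype for surfaces is due to Kulkarni \cite{ku}, with a linearization theorem of Mundet i Riera \cite{mu} and Minkowski's reduction argument. Theorem \ref{homol} is proved by induction through centralizers, as in \cite{bv}. On a general manifold the difficulty is to find fixed points and to bound their codimension. We do this for certain Frobenius groups, by carrying out Smith theory along a shifted cyclic subgroup in the sense of Carlson \cite{ca}. Zimmermann \cite{zi} used the cohomology of metacyclic groups in a related way on homology spheres.

\section{Proofs}

All spaces are second countable, locally compact and Hausdorff. A manifold with boundary may be replaced by its interior. We use Alexander--Spanier cohomology, and $H^*_c$ denotes compact supports. Cohomology manifolds are those of \cite{bo,br}; they include topological manifolds.

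Let $X$ be a connected $r$-manifold, or a connected cohomology $r$-manifold over $\F_3$, and let $\widetilde X$ be its orientation double cover. Put
\[
L(X)=(\widetilde X\times\R)/\{\pm1\}.
\]
This line bundle over $X$ is a canonically oriented (cohomology) manifold of dimension $r+1$. Every group action on $X$ lifts to an orientation-preserving action on $L(X)$. By Poincar\'e duality, $H^{r+1-j}(X)$ is equivariantly the dual of $H^j_c(L(X))$. Here the coefficients lie in a field, of characteristic $3$ in the case of a cohomology manifold. A group of odd order acts trivially on the fibre over each of its fixed points. So passing to $L(X)$ does not change the codimensions of its fixed components.

We first recall two known results.

\begin{lemma}[{\cite[V.2 and XIII.4.3]{bo}, \cite[Theorem 2.2]{ms}}]\label{smith}
Let an elementary abelian $3$-group $A$ act on a connected cohomology $r$-manifold $X$ over $\F_3$, and let $F$ be a component of the fixed set $X^A$.
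\begin{enumerate}
\item[(i)] $F$ is a cohomology manifold over $\F_3$, open in $X^A$, and orientable if $X$ is. Its codimension is even, and is zero only if $A$ acts trivially.
\item[(ii)] Let $F_B$ be the component of $X^B$ containing $F$. Then
\[
r-\dim F=\sum_{[A:B]=3}(\dim F_B-\dim F).
\]
\item[(iii)] If the action is effective, then $2\,\mathrm{rank}(A)\leq r$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{linear}
Let $Q$ be a finite $p$-group.
\begin{enumerate}
\item[(i)] If $Q$ acts effectively on a connected $r$-manifold and has a fixed point, then $Q$ embeds in $\mathrm{O}(r)$.
\item[(ii)] If $Q\leq \mathrm{O}(r)$ and $k=[r/2]$, then $Q$ has an abelian normal subgroup $Q_0$, generated by $k$ elements, whose index divides $2^{r-k}k!$.
\end{enumerate}
\end{lemma}

Part (i) is \cite[Corollary 3.3]{mu}, which rests on work of Dotzel and Hamrick \cite{dh}. Part (ii) holds because $Q$ normalizes a maximal torus \cite{bs}, which has index $2^{r-k}k!$ in its normalizer.

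\begin{theorem}\label{index}
Let a finite $p$-group $P$ act effectively on a connected manifold $M^r$ with finitely generated homology. Then $P$ has a subgroup $Q$ such that $Q$ embeds in $\mathrm{O}(r)$ and $[P:Q]$ divides $\chi(M)$.
\end{theorem}

\begin{proof}
We recall the orbit count of \cite[Theorem 2.5]{ye}. Let $P$ act on a space $Y$ of finite cohomological dimension, with $H_c^*(Y;\F_p)$ finite-dimensional and with Euler characteristic $\chi_c(Y)$. If every orbit has at least $p^a$ points, then $p^a$ divides $\chi_c(Y)$. This is clear for $P=1$. Otherwise take a central element $g$ of order $p$. By Floyd's theorem \cite[III.4]{bo},
\[
\chi_c(Y)=\chi_c(Y^g)+p\,\chi_c\bigl((Y\setminus Y^g)/\langle g\rangle\bigr),
\]
and both spaces on the right satisfy the same finiteness conditions. The orbits of $P/\langle g\rangle$ in them have at least $p^a$ and $p^{a-1}$ points respectively, so induction applies.

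Now let $Q$ be a stabilizer of largest order in $M$. It embeds in $\mathrm{O}(r)$ by Lemma \ref{linear}. Every orbit in $L(M)$ has at least $[P:Q]$ points, and $\chi_c(L(M))=\pm\chi(M)$.
\end{proof}

We turn to the fixed point theory needed for Theorem \ref{homol}. Let $A\neq 1$ be an elementary abelian $3$-group, $\Bbbk$ a finite field of characteristic $3$, and $J$ the augmentation ideal of $\Bbbk A$. Call $z\in J$ \emph{generic} if its class in $J/J^2=\Bbbk\otimes A$ does not lie in $\Bbbk\otimes B$ for any proper subgroup $B<A$. Such elements exist when $\Bbbk$ is large enough. Fix one. All elements of $J$ have cube zero, and $z$ generates a subalgebra $\Lambda=\Bbbk[z]/(z^3)$.

For a bounded complex $D$ of $\Lambda$-modules, let $\tH^*(D)=\widehat{\mathrm{Ext}}{}^*_\Lambda(\Bbbk,D)$ be its Tate cohomology. This is the cohomology of the double complex
\begin{equation}\label{double}
\cdots\longrightarrow D\xrightarrow{\ z\ }D\xrightarrow{\ z^2\ }D\xrightarrow{\ z\ }D\longrightarrow\cdots,
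\end{equation}
where the map leaving the $s$-th column is $z$ for even $s$ and $z^2$ for odd $s$. Each $\tH^s(\Bbbk)$ is one-dimensional. There is a convergent spectral sequence of $\tH^*(\Bbbk)$-modules
\begin{equation}\label{ss}
E_2^{s,j}=\tH^s(H^j(D))\Longrightarrow\tH^{s+j}(D).
\end{equation}
For an $A$-space $X$ of finite cohomological dimension, let $C^*(X)$ and $C^*_c(X)$ be the cochain complexes with coefficients in $\Bbbk$, truncated above the dimension. Write $\tH^*(X)$ and $\tH^*_c(X)$ for their Tate cohomology. The next lemma is a form of the localization theorem.

\begin{lemma}\label{local}
Restriction gives a natural isomorphism
\[
\tH^t(X)\cong\tH^t(X^A)=\bigoplus_j\tH^{t-j}(\Bbbk)\otimes H^j(X^A;\Bbbk),
\]
and likewise with compact supports.
\end{lemma}

\begin{proof}
Let $B<A$ be a proper subgroup. The image of $z$ in $\Bbbk[A/B]$ has a non-zero linear term. Hence it can be taken as $z_1$ in a presentation $\Bbbk[A/B]=\Bbbk[z_1,\dots,z_a]/(z_1^3,\dots,z_a^3)$, and $\Bbbk[A/B]$ is free over $\Lambda$.

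Extend the constant sheaf $\Bbbk$ on $X\setminus X^A$ by zero to $X$, and let $\mathcal F$ be its direct image on $X/A$. This sheaf computes the cochain complex of the pair $(X,X^A)$, with either kind of supports. Its stalks are free over $\Lambda$, so the sequence \eqref{double} is exact with $\mathcal F$ in place of $D$. The space $X/A$ has finite cohomological dimension: it is a finite union of locally closed sets, one for each stabilizer, each locally homeomorphic to a subset of $X$. So the sections of a truncated Godement resolution form a bounded complex whose terms are exact functors of the sheaf. For this complex, \eqref{double} has exact rows. Thus the Tate cohomology of the pair vanishes. The direct sum formula holds because $z$ acts as zero on the cochains of $X^A$.
\end{proof}

We will use the standard fact that a group which acts faithfully on a vector space, and trivially on the quotients of a finite filtration, is nilpotent. Therefore a perfect group acting trivially on such quotients acts trivially.

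\begin{lemma}\label{central}
Let $A\times H$ act on a cohomology manifold $X$ over $\F_3$, where $H$ is perfect and acts trivially on $H^*(X;\F_3)$. Then $H$ preserves each component $F$ of $X^A$ and acts trivially on $H^*(F;\F_3)$.
\end{lemma}

\begin{proof}
The group $H$ acts trivially on the $E_2$-term of \eqref{ss} for $D=C^*(X)$, and hence on $\tH^0(X)$. By Lemma \ref{local} it acts trivially on $H^*(X^A;\Bbbk)$.
\end{proof}

Let $h\geq2$ be an even integer prime to $3$, and choose $\Bbbk$ containing a primitive $h$-th root of unity $\zeta$. Define the Frobenius group
\[
G_h=A\rtimes C,
\]
where $A$ is the additive group of $\F_3(\zeta)$, and $C=\langle c\rangle$ is cyclic of order $h$, with $c$ acting as multiplication by $\zeta$. For example, $G_2$ is the symmetric group $S_3$, and $G_4$ is a subgroup of index two in $S_3\wr S_2$.

\begin{theorem}\label{frob}
Let $G_h$ act on a connected cohomology $r$-manifold $X$ over $\F_3$. Suppose that $A$ acts non-trivially on $X$ and that $G_h$ acts trivially on $H^*(X;\F_3)$.
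\begin{enumerate}
\item[(i)] Every component of $X^A$ has codimension at least $h$.
\item[(ii)] Suppose that $r\leq 2h-2$. If $h\equiv2\bmod 3$, then $X^A\neq\emptyset$. The same holds for $h=4$, provided that the action extends to an action of $S_3\wr S_2$ which is trivial on $H^*(X;\F_3)$.
\item[(iii)] If $r\leq h$, then $C$ has at most one orbit on the components of $X^A$.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\zeta$ is an eigenvalue of $c$ on $\Bbbk\otimes A$. Since $h$ is prime to $3$, an eigenvector lifts to an element $z\in J$ with $czc^{-1}=\zeta z$. This element is generic. Indeed, if its class lay in $\Bbbk\otimes B$ with $B\neq A$, it would lie in $\Bbbk\otimes\bigcap_ic^iBc^{-i}$, which is zero because $C$ acts irreducibly on $A$.

Put $\omega(s)=[3s/2]$. For a complex $D$ of $\Bbbk G_h$-modules, the natural action of $c$ on $\tH^*(D)$ is induced by $\zeta^{-\omega(s)}c$ on the $s$-th column of \eqref{double}. In particular,
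\begin{equation}\label{weight}
c\text{ acts on }\tH^s(\Bbbk)\text{ by }\zeta^{-\omega(s)}.
\end{equation}
The spectral sequence \eqref{ss} and the isomorphisms of Lemma \ref{local} are $C$-equivariant.

\medskip
(i) Replace $X$ by $L(X)$. Then $X$ is orientable and $G_h$ acts trivially on $H_c^*(X;\Bbbk)$. Let $F$ be a component of $X^A$, of dimension $f$ and codimension $\ell>0$. Let $\nu$ be the index in $C$ of its stabilizer $C_F$.

The terms in Lemma \ref{smith}(ii) are even, and they are constant along the orbits of $C_F$ on the subgroups of index $3$ in $A$. Such a subgroup is preserved only by the elements of $C$ which act as $\pm1$. So these orbits have size $h/\nu$ or $h/2\nu$, and $h/\nu$ divides $\ell$. Suppose that $\ell<h$. Then
\begin{equation}\label{ell}
\nu\geq2\qquad\text{and}\qquad \ell\leq h-h/\nu .
\end{equation}

Let $Y$ be the union of the $\nu$ translates of $F$, and put $V=H^f_c(Y;\Bbbk)$. Since $F$ is orientable, $V$ is induced from a one-dimensional representation of $C_F$. So the eigenvalues of $c$ on $V$ are the numbers $\zeta^w$, where $w$ runs through a coset $\Omega$ of $(h/\nu)\Z$ in $\Z$.

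Let $\tau$ denote the canonical truncation of a complex which retains the cohomology in degrees $\geq f$. The set $Y$ is open and closed in $X^A$. By Lemma \ref{local}, the map
\[
\tH^{s+f}_c(X)\longrightarrow\tH^{s+f}(\tau C_c^*(Y))=\tH^s(\Bbbk)\otimes V
\]
is therefore onto for each $s$. It factors through $\tH^{s+f}(\tau C^*_c(X))$. The cohomology of $\tau C^*_c(X)$ consists of trivial modules in the degrees $f+j$ with $0\leq j\leq\ell$. We compare the eigenvalues of $c$, using \eqref{ss} and \eqref{weight}. For each $w\in\Omega$ and each $s$, we obtain an integer $j$ with
\[
0\leq j\leq \ell,\qquad w\equiv\omega(s)-\omega(s-j)\mod h .
\]
For $s=0$ the right-hand side is $\lceil 3j/2\rceil$, which is never $1$ modulo $3$. For $s=1$ it is $[3j/2]$, which is never $2$ modulo $3$. Both lie between $0$ and $3\ell/2$, as $\ell$ is even. Consequently, if $w\in\Omega$ satisfies $0\leq w<h$ and $w+h>3\ell/2$, then both numbers equal $w$, and $3$ divides $w$.

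By \eqref{ell}, this applies to the two largest elements of $\Omega\cap[0,h)$, because they satisfy
\[
w+h\geq 2(h-h/\nu)\geq2\ell>3\ell/2.
\]
Their difference is $h/\nu$, which is prime to $3$. This contradiction proves (i).

\medskip
(ii) Let $\theta$ be the inverse of $3$ modulo $2h$, with $0<\theta<2h$. By \eqref{weight}, $\tH^s(\Bbbk)^C\neq0$ exactly when $s\equiv0$ or $\theta$ modulo $2h$. Consider the $C$-invariant part of \eqref{ss} for $D=C^*(X)$:
\begin{equation}\label{inv}
E_2^{s,j}=\tH^s(\Bbbk)^C\otimes H^j(X;\Bbbk)\Longrightarrow\tH^{s+j}(X)^C .
\end{equation}
Only the differentials $d_u$ with $2\leq u\leq r+1<2h$ can be non-zero. By Lemma \ref{local}, it suffices to find a non-zero class in the bottom row which is not hit by any of them.

If $h\equiv2\bmod3$, then $\theta=(4h+1)/3>h$. The $E_2$-term is generated over $\tH^*(\Bbbk)^C$ by the column $s=0$, and the columns $0<s<\theta$ vanish. By induction on $u$, we get $d_u=0$ for $u<\theta$. The only differential which can hit $E^{0,0}$ has length $2h-\theta<\theta$. So $E^{0,0}$ survives.

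If $h=4$, then $\theta=3$. The only differential which can hit $E^{3,0}$ is $d_3\colon H^2(X;\Bbbk)\to\tH^3(\Bbbk)$. We show that it vanishes. Put $W=S_3\wr S_2$. Taking invariants in
\[
H^*(A;\F_3)={\textstyle\bigwedge}[t_1,t_2]\otimes\F_3[x_1,x_2]
\]
gives $H^1(W;\F_3)=H^2(W;\F_3)=0$, and shows that $H^3(W;\F_3)$ is spanned by $t_1x_1+t_2x_2$. The Bockstein $\beta$ sends this class to $x_1^2+x_2^2\neq0$. In the mod $3$ spectral sequence of the Borel construction for $W$, we therefore have
\[
E_3=E_2=H^*(W;\F_3)\otimes H^*(X;\F_3).
\]
Restriction to $\Lambda$ maps this spectral sequence to \eqref{inv}. So it suffices to show that its differential $d_3$ vanishes on $H^2(X;\F_3)$.

Suppose that $y\in H^2(X;\F_3)$ has $d_3y=\alpha\neq0$. Then $\beta y$ is transgressive, with $d_3\beta y=0$ and $d_4\beta y=\pm\beta\alpha$. As $r\leq6$, we have $y^2\beta y=0$. Applying $d_3$ gives $2\alpha\otimes y\beta y=0$, so $y\beta y=0$. Applying $d_3$ again gives $\beta y=0$. Hence $\beta\alpha=0$ in $E_4^{4,0}=H^4(W;\F_3)$, a contradiction.

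\medskip
(iii) Since $\theta$ is odd, $\theta\neq h$. Take $t=0$ if $\theta<h$, and $t=\theta$ if $\theta>h$. As $r\leq h$, the only non-zero term of total degree $t$ in \eqref{inv} is $E_2^{t,0}$. So $\tH^t(X)^C$ has dimension at most one. By Lemma \ref{local} it contains a copy of $H^0(X^A;\Bbbk)^C$.
\end{proof}

We now describe the finite subgroups of $\SAut(F_n)$ to be used. Recall that $\SAut(F_n)$ is perfect for $n\geq3$ \cite{ge}. Fix a basis $a_1,\dots,a_n$. The automorphisms which permute and invert the $a_i$ form a copy of the group of signed permutation matrices. Let $SW_n$ be its subgroup of determinant one, and $SN\cong(\Z/2)^{n-1}$ the diagonal subgroup of $SW_n$. Let $\Delta$ be the automorphism which inverts every $a_i$; its matrix is $-I$.

For an odd prime $p$, put $m=[n/(p-1)]$. Form a graph from a base vertex and $m$ further vertices, each joined to the base vertex by $p$ edges, and add $n-m(p-1)$ loops at the base vertex. Its fundamental group is $F_n$. As a basis we take the added loops and, for each block of parallel edges $b_0,\dots,b_{p-1}$, the loops $b_0b_j^{-1}$ with $j\neq0$. The group $S_p\wr S_m$ acts on the graph, faithfully on homology. So it embeds in $\Aut(F_n)$ and in $\GL_n(\Z)$. Let $P_p$ be a Sylow $p$-subgroup of it. Then $P_p<\SAut(F_n)$ and
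\[
v_p|P_p|=m+v_p(m!).
\]
The centre of $P_p$ lies in the subgroup $(\Z/p)^m$ which rotates the blocks. For $p=3$ we call this subgroup $T$. With the basis suitably numbered, it is generated by the automorphisms
\[
R_i\colon a_{2i-1}\mapsto a_{2i}^{-1},\quad a_{2i}\mapsto a_{2i}^{-1}a_{2i-1}\qquad(1\leq i\leq[n/2]),
\]
each fixing the other basis elements.

\begin{lemma}[{Bridson--Vogtmann \cite[Propositions 3.1 and 3.4]{bv}}]\label{bvl}
Let $n\geq3$ and let $\phi$ be a non-trivial homomorphism from $\SAut(F_n)$ to a group.
\begin{enumerate}
\item[(i)] Either $\phi$ is injective on $SW_n$; or $n$ is even and its kernel in $SW_n$ is $\langle\Delta\rangle$; or its kernel in $SW_n$ is $SN$ and its image is $\SL_n(\F_2)$.
\item[(ii)] If $n\geq4$ is even, then $\phi$ is injective on $T$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{inject}
If $n\geq4$, every non-trivial homomorphism $\phi$ from $\SAut(F_n)$ to a group is injective on $P_p$, for every odd prime $p$.
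\end{lemma}

\begin{proof}
Otherwise $\ker\phi$ meets the centre of $P_p$, and hence $(\Z/p)^m$, non-trivially. If $p=3$, then $\phi$ is trivial on $\SAut(F_{2m})$ by Lemma \ref{bvl}(ii). If $p\geq5$, then $\ker\phi$ meets the product of alternating groups $(A_p)^m$ in a non-trivial normal subgroup, so it contains one of the factors. In both cases $\phi$ kills a $3$-cycle of basis elements, contrary to Lemma \ref{bvl}(i).
\end{proof}

Let $P_2$ be a Sylow $2$-subgroup of $SW_n$, regarded as a subgroup of $\GL_n(\Q)$, and put $Z=P_2\cap\{\pm I\}$. With $k=[r/2]$, the identity $v_2(n!)=[n/2]+v_2([n/2]!)$ gives
\begin{equation}\label{e}
e(n,r)=2\Bigl[\frac{n-1}2\Bigr]+v_2(n!)-v_2(k!)-r-\min_{i\geq1}\Bigl((i-1)k+\Bigl[\frac{n-1}{2^i}\Bigr]\Bigr).
\end{equation}

\begin{lemma}\label{two}
Let $2\leq r\leq n-2$, and let $K=1$ or $K=Z$. Every subgroup $Q\leq P_2/K$ which embeds in $\mathrm{O}(r)$ has index at least $2^{e(n,r)}$.
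\end{lemma}

\begin{proof}
Let $Q_0\leq Q$ be as in Lemma \ref{linear}(ii), and let $\widetilde Q_0$ be its preimage in $P_2$. The commutators in $\widetilde Q_0$ are $\pm I$, so its squares are central. Fix $i\geq1$, put $N=[(n-1)/2^i]$, and let $S$ be the subgroup generated by the $2^i$-th powers in $\widetilde Q_0$. We claim that $|SZ/Z|\leq2^N$.

Write $\Q^n=\bigoplus U_l$ as a sum of irreducible $\widetilde Q_0$-modules. By Schur's lemma, the image $S_l$ of $S$ in $\GL(U_l)$ lies in a field. So it is cyclic, say of order $2^{n_l}$, and it is generated by the image of a single power $g^{2^i}$. If $n_l\geq1$, then $g$ has order $2^{n_l+i}$ on $U_l$, whence
\[
\dim U_l\geq2^{n_l+i-1}\geq2^in_l.
\]
Thus $v_2|S|\leq\sum n_l\leq n/2^i$. If $v_2|S|>N$, then $v_2|S|=N+1=n/2^i$, every $S_l$ is non-trivial, and $S=\prod S_l$. In that case $-I\in S$. The claim follows in either case.

The image of $Q_0$ in $P_2/Z$ is abelian and generated by $k$ elements. By the claim, its order is at most $2^{ik+N}$. So the image of $Q$ has order at most $2^{r-k+v_2(k!)+ik+N}$. Since $v_2|P_2/Z|=2[(n-1)/2]+v_2(n!)$, the lemma follows from \eqref{e}.
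\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}]
Let $p$ be an odd prime. We begin with Minkowski's argument (see \cite{se}). Choose an odd prime $q$ which generates $(\Z/p^2)^\times$, and put $G=\SL_n(\F_q)$. Then $v_p(q^i-1)$ equals $1+v_p(i)$ if $p-1$ divides $i$, and $0$ otherwise. Hence $v_p|G|=v_p|P_p|$. A finite $p$-subgroup of $\GL_n(\Q)$ is conjugate into $\SL_n(\Z)$, and then injects into $G$ under reduction modulo $q$. So $P_p$ is a Sylow subgroup of $G$, and every finite $p$-subgroup of $\GL_n(\Q)$ embeds in $P_p$. It follows that
\begin{equation}\label{d}
p^{v_p(d(n,r))}=\min\{[P_p:Q] : Q\leq P_p\text{ embeds in }\mathrm{O}(r)\}.
\end{equation}

(i) Suppose that the action is non-trivial. For each odd $p$, the group $P_p$ acts effectively by Lemma \ref{inject}. So $d(n,r)$ divides $\chi(M)$, by Theorem \ref{index} and \eqref{d}.

In the first two cases of Lemma \ref{bvl}(i), one of $P_2$ and $P_2/Z$ acts effectively. Then $2^{e(n,r)}$ divides $\chi(M)$ by Theorem \ref{index} and Lemma \ref{two}. In the third case $\SL_n(\F_2)$ acts effectively. Its block unitriangular matrices, with two blocks of nearly equal size, form an elementary abelian group of rank $[n^2/4]$. Such subgroups of $\mathrm{O}(r)$ have rank at most $r$, so $2^{[n^2/4]-r}$ divides $\chi(M)$. The minimum in \eqref{e} is at least $1$, so
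\[
e(n,r)+r\leq2[(n-1)/2]+v_2(n!)-1\leq[n^2/4].
\]
For $n=4$ and $n=5$ the last inequality is an equality, and for $n\geq6$ it follows from $2n-3\leq n^2/4$. Thus $2^{e(n,r)}$ divides $\chi(M)$ in all cases.

(ii) Take $Q\leq P_p\leq G$ attaining the minimum in \eqref{d}. As $|Q|$ is odd, $Q$ embeds in $\mathrm{SO}(r)$. So $G\times_QD^r$ is an oriented $G$-manifold. Choose generators $g_1,\dots,g_t$ of $G$, with repetitions, so that $p$ divides $t$. The points with trivial stabilizer are dense in $\partial D^r$. So we can choose small discs $B_i,B_i'\subset\partial D^r$ $(1\leq i\leq t)$ whose $G$-translates are all disjoint. Equivariantly attach oriented $1$-handles joining $gB_i$ to $gg_iB_i'$, for all $g\in G$ and all $i$. The result is a compact connected orientable smooth manifold with an effective $G$-action. Its Euler characteristic is
\[
[G:Q]-t|G|=[G:Q](1-t|Q|),
\]
which has valuation $v_p(d(n,r))$. If $r$ is even, its double is closed and has twice this Euler characteristic. Finally, $\SL_n(\Z)$ maps onto $G$.
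\end{proof}

\begin{proof}[Proof of Theorem \ref{homol}]
We prove the theorem for all connected cohomology manifolds $X^r$ over $\F_3$, by induction on $n$. Suppose that $r\leq n-2$ and that $\SAut(F_n)$ acts non-trivially on $X$ but trivially on $H^*(X;\F_3)$.

If $n=3$, then $SW_3$ contains a copy of $G_2=S_3$, generated by a $3$-cycle and the product of a transposition with $\Delta$. The $3$-cycle acts non-trivially by Lemma \ref{bvl}(i). By Theorem \ref{frob}, its fixed set is non-empty and has codimension at least $2$. This is impossible, as $r\leq1$.

Let $n\geq4$. Then $T$ acts effectively by Lemma \ref{inject}. We will show that $T$ has a fixed point. This contradicts Lemma \ref{smith}(iii), since $2[n/2]>r$.

Put $h=2$ if $n=4$, and $h=4$ if $5\leq n\leq8$. For $n\geq9$, let $h$ be the largest integer less than $n$ with $h\equiv2\bmod6$. In all cases
\[
h<n\leq2h .
\]
The group $S_3\wr S_{h/2}$ acts on $\langle a_1,\dots,a_h\rangle$. We embed it in $\SAut(F_n)$ by letting its elements of determinant $-1$ also invert $a_n$. It contains an element $c$ of order $h$ which conjugates $R_i$ to $R_{i+1}$ for $i<h/2$, and $R_{h/2}$ to $R_1^{-1}$. As a module over $\langle c\rangle$, the group $\langle R_1,\dots,R_{h/2}\rangle$ is $\F_3[x]/(x^{h/2}+1)$. This module is semisimple and has a summand $A\cong\F_3(\zeta)$. Thus $A\rtimes\langle c\rangle\cong G_h$. Since $r\leq2h-2$, Theorem \ref{frob} shows that $X^A$ is non-empty and that each component has dimension at most
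\[
r-h\leq(n-h)-2 .
\]
In particular $n-h\geq2$, so the element $g=R_{h/2+1}$ is defined. We claim that $g$ fixes a point of $X^A$.

Suppose that $n-h\geq3$. The group $H=\SAut(\langle a_{h+1},\dots,a_n\rangle)$ is perfect, contains $g$ and commutes with $A$. By Lemma \ref{central}, it preserves each component of $X^A$ and acts trivially on its cohomology. By induction, it fixes $X^A$ pointwise.

Suppose that $n-h=2$. Then $r=h$ and $X^A$ is discrete. By Theorem \ref{frob}(iii), the number of its points divides $h$, so it is prime to $3$. The element $g$ has order $3$ and permutes these points, so it fixes one of them. The claim is proved.

If $n=4$, then $T=A\times\langle g\rangle$, and we are done. If $n\geq5$, let $H'\cong\SAut(F_{n-2})$ be the subgroup supported on the basis elements other than $a_{h+1}$ and $a_{h+2}$. It is perfect and commutes with $g$. The set $X^g$ is non-empty, and its components have dimension at most $r-2\leq(n-2)-2$. By Lemma \ref{central} and induction, $H'$ fixes $X^g$ pointwise. Since $T\leq\langle g\rangle\times H'$, the group $T$ has a fixed point.
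\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) We first check the known fact that every homomorphism $\phi\colon\SAut(F_n)\to\GL_{n-1}(\F_3)$ is trivial. The image lies in $\SL_{n-1}(\F_3)$. An elementary abelian $2$-subgroup of this group is diagonalizable, so has rank at most $n-2$. For non-trivial $\phi$, this excludes the first and third cases of Lemma \ref{bvl}(i). In the second case, $\phi(SN)$ is conjugate to the whole diagonal subgroup of $\SL_{n-1}(\F_3)$, whose normalizer consists of monomial matrices. Then $SW_n/SN\cong S_n$ embeds in $S_{n-1}$, which is absurd.

Now let $\mathfrak m=H^{>0}(M;\F_3)$. Each graded piece of $\mathfrak m/\mathfrak m^2$ has dimension less than $n$. So $\SAut(F_n)$ acts trivially on $\mathfrak m/\mathfrak m^2$, and hence on every $\mathfrak m^j/\mathfrak m^{j+1}$. Being perfect, it acts trivially on $H^*(M;\F_3)$. Apply Theorem \ref{homol}.

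(ii) The group $\SL_n(\mathbb K)$ has no non-trivial finite quotient, so it acts trivially on the finite group $H^*(M;\F_3)$. By Theorem \ref{homol}, the subgroup $\SL_n(\Z)$ acts trivially on $M$. This subgroup normally generates $\SL_n(\mathbb K)$.
\end{proof}

\begin{remark}\label{last}
We justify the numerical statements in the introduction. Let $p$ be odd, $m=[n/(p-1)]$ and $k=[r/2]$. The group $P_p$ contains $(\Z/p)^m$ and embeds in the unitary group $\mathrm{U}(m)$. So \eqref{d} shows that $p$ divides $d(n,r)$ exactly when $r<2m$.

Let $\sigma$ be the largest value of $j_1+\dots+j_k$ over integers $j_i\geq0$ with $\sum_{j_i>0}p^{j_i-1}\leq m$. An abelian $p$-subgroup of $\GL_n(\Q)$ with $k$ generators acts faithfully on a sum of at most $k$ irreducible summands of $\Q^n$. On a non-trivial summand it acts through a cyclic group of some order $p^j$, and the summand has dimension $(p-1)p^{j-1}$. So the subgroup has order at most $p^\sigma$. Conversely, $\prod\Z/p^{j_i}$ embeds in both $\GL_n(\Q)$ and $\mathrm{O}(r)$. By Lemma \ref{linear}(ii) and \eqref{d},
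\[
m+v_p(m!)-\sigma-v_p(k!)\ \leq\ v_p(d(n,r))\ \leq\ m+v_p(m!)-\sigma ,
\]
and the two bounds agree when $p>k$. Only primes $p\leq n+1$ contribute, and $p^\sigma\leq(2n)^k$. For fixed $r$, the estimates of Chebyshev and Mertens give $\log d(n,r)=n\log n+O(n)$.

For the prime $2$, taking $i=\lceil\log_2n\rceil$ in \eqref{e} gives $e(n,r)=2n-O(\log n)$ for fixed $r$. On the other hand, the construction for Theorem \ref{euler}(ii), with $G=\SL_n(\F_3)$, $Q=1$ and $t$ even, gives a non-trivial action with
\[
v_2(\chi(M))\leq1+v_2|G|=n+[n/2]+v_2(n!)<5n/2 .
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{bo} A. Borel, \textit{Seminar on transformation groups}, Ann. of Math. Studies 46, Princeton University Press, 1960.

\bibitem{bs} A. Borel and J.-P. Serre, \textit{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. \textbf{27} (1953), 128--139.

\bibitem{br} G. Bredon, \textit{Sheaf theory}, second edition, Graduate Texts in Mathematics 170, Springer, 1997.

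\bibitem{bv} M. Bridson and K. Vogtmann, \textit{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. \textbf{86} (2011), 73--90.

\bibitem{bfh} A. Brown, D. Fisher and S. Hurtado, \textit{Zimmer's conjecture for actions of $\SL(m,\Z)$}, Invent. Math. \textbf{221} (2020), 1001--1060.

\bibitem{ca} J. F. Carlson, \textit{The varieties and the cohomology ring of a module}, J. Algebra \textbf{85} (1983), 104--143.

\bibitem{dh} R. Dotzel and G. Hamrick, \textit{$p$-group actions on homology spheres}, Invent. Math. \textbf{62} (1981), 437--442.

\bibitem{ge} S. M. Gersten, \textit{A presentation for the special automorphism group of a free group}, J. Pure Appl. Algebra \textbf{33} (1984), 269--279.

\bibitem{gc} S. Gonen Cohen, \textit{Discontinuous actions of rational special linear groups on manifolds}, arXiv:2610.15653.

\bibitem{ku} R. Kulkarni, \textit{Symmetries of surfaces}, Topology \textbf{26} (1987), 195--203.

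\bibitem{ms} L. N. Mann and J. C. Su, \textit{Actions of elementary $p$-groups on manifolds}, Trans. Amer. Math. Soc. \textbf{106} (1963), 115--126.

\bibitem{mz} D. W. Morris and R. J. Zimmer, \textit{Volume-preserving actions of simple algebraic $\Q$-groups on low-dimensional manifolds}, J. Topol. Anal. \textbf{4} (2012), 115--120.

\bibitem{mu} I. Mundet i Riera, \textit{Jordan property for homeomorphism groups and almost fixed point property}, Publ. Mat. \textbf{68} (2024), 545--557; arXiv:2210.07081.

\bibitem{se} J.-P. Serre, \textit{Bounds for the orders of the finite subgroups of $G(k)$}, in Group representation theory, EPFL Press, 2007, 405--450.

\bibitem{we} S. Weinberger, \textit{$\SL(n,\Z)$ cannot act on small tori}, in Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 406--408.

\bibitem{wi} D. Witte, \textit{Arithmetic groups of higher $\Q$-rank cannot act on $1$-manifolds}, Proc. Amer. Math. Soc. \textbf{122} (1994), 333--340.

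\bibitem{ye} S. Ye, \textit{Euler characteristics and actions of automorphism groups of free groups}, Algebr. Geom. Topol. \textbf{18} (2018), 1195--1204; arXiv:1707.06788.

\bibitem{asph} S. Ye, \textit{The action of matrix groups on aspherical manifolds}, Algebr. Geom. Topol. \textbf{18} (2018), 2875--2895.

\bibitem{flat} S. Ye, \textit{Symmetries of flat manifolds, Jordan property and the general Zimmer program}, arXiv:1704.03580.

\bibitem{four} S. Ye, \textit{Topological symmetries of simply-connected four-manifolds and actions of automorphism groups of free groups}, arXiv:1802.01757.

\bibitem{survey} S. Ye, \textit{A survey of topological Zimmer's program}, arXiv:2002.01206.

\bibitem{zi} B. Zimmermann, \textit{On minimal actions of finite simple groups on homology spheres and Euclidean spaces}, arXiv:0812.1139.

\end{thebibliography}
\end{document}
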